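\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, mathptmx}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of graph Lie algebras]{Stability of two-step nilpotent Lie algebras associated with graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mainkar, a finite simple graph is determined by its two-step nilpotent Lie algebra. We prove a stable form of this theorem over every field. If the Lie algebras of two graphs become isomorphic modulo ideals of total dimension $\delta$, then the graphs agree outside $O(\delta)$ vertices and are at edit distance $O(\delta\log(\delta+2))$, whatever their size. The first bound has the optimal order. In positive characteristic the second cannot be made linear, and it is optimal up to a factor $\sqrt{\log\delta}$.
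\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Dani and Mainkar \cite{DM} attached a nilpotent Lie algebra to every finite simple graph, and these algebras have become a standard source of examples in the geometry and dynamics of nilmanifolds. Let $k$ be any field and let $\Gamma=(S,E)$ be a finite simple graph. Write $V$ for the $k$-vector space with basis $S$, and $W\subseteq\bigwedge^2V$ for the span of the vectors $\alpha\wedge\beta$ with $\alpha\beta\notin E$. Then
\[
\n(S,E)=V\oplus\big(\textstyle\bigwedge^2V\big)/W,
\]
where the second summand is central and $[v_1,v_2]=v_1\wedge v_2 \bmod W$ for $v_1,v_2\in V$. The vertices and edges of $\Gamma$ index a basis of $\n(S,E)$.

Mainkar \cite{M} proved, in characteristic different from $2$, that graphs with isomorphic Lie algebras are isomorphic. We ask what remains true when the Lie algebras are only nearly isomorphic. For finite dimensional Lie algebras $\n$ and $\n'$ put
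\[
\delta(\n,\n')=\min\{\dim I+\dim I' \mid I\subseteq\n,\ I'\subseteq\n' \text{ ideals},\ \n/I\cong\n'/I'\}.
\]
The corresponding notion for graphs is the \emph{edit distance} $\ed(\Gamma,\Gamma')$. This is the least total number of vertices and edges whose deletion makes $\Gamma$ and $\Gamma'=(S',E')$ isomorphic, where the edges at a deleted vertex also count as deleted. If $|S|=|S'|$, it is the minimum of $|\pi(E)\sd E'|$ over the bijections $\pi:S\to S'$.

The vertices and edges deleted from $\Gamma$ span an ideal of $\n(S,E)$, and the quotient is the Lie algebra of the remaining graph. Hence graphs which are close have Lie algebras which are close. A general ideal has nothing to do with the basis $S$, and its quotient need not come from a graph. Nevertheless the converse holds.

\begin{theorem}\label{main}
Let $\Gamma=(S,E)$ and $\Gamma'=(S',E')$ be finite simple graphs, let $k$ be any field, and let $\delta=\delta(\n(S,E),\n(S',E'))$.
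\begin{enumerate}
\item One can remove at most $500\,\delta$ vertices from each graph so that the remaining induced subgraphs are isomorphic.
\item With an absolute constant $C$,
\[
\delta\le\ed(\Gamma,\Gamma')\le C\,\delta\log(\delta+2).
\]
\end{enumerate}
\end{theorem}

Mainkar's theorem is the case $\delta=0$. The bounds do not involve the number of vertices, the degrees or the field. Part (1) is optimal up to the constant, as one sees by comparing $m$ disjoint edges with $2m$ isolated vertices.

The earlier extensions of \cite{M} that we know all concern exact isomorphisms or exact inclusions. He and Qiao \cite{HQ} proved the isomorphism theorem for the associated $p$-groups, by an argument on alternating bilinear maps which works over any field. Aldi and Bevins \cite{AB} extended it to hypergraphs. Flores, Kahrobaei, Koberda and Le Coz \cite[Theorem 1.1]{FKKL} showed, in the language of right-angled Artin groups, that the graph of nonzero brackets on any basis of $V$ contains a copy of $\Gamma$. Equivalently, if $|S|=|S'|$ and $\n(S',E')$ is a quotient of $\n(S,E)$, then $\Gamma'$ is isomorphic to a subgraph of $\Gamma$. An analogue for matrix spaces of directed graphs is in \cite{LQWWZ}. The proof in \cite{M} uses the conjugacy of maximal tori, and those in \cite{HQ,FKKL} use the vanishing of certain $2\times2$ minors. When $\delta>0$, the tori need not act on the common quotient and the minors need not vanish.

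One might hope to improve Theorem~\ref{main} in two ways. The first is to remove the logarithm, which would make $\Gamma\mapsto\n(S,E)$ a bi-Lipschitz map. The second, suggested by \cite{FKKL}, is to assume that only one of the two ideals is small. Neither is possible in general.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Suppose that $k$ has characteristic $p>0$. There are a constant $c_p>0$ and pairs of graphs, with $\delta$ arbitrarily large, such that
\[
\ed(\Gamma,\Gamma')\ge c_p\,\delta\sqrt{\log\delta}.
\]
\item For every field $k$ and every $m\ge1$ there are graphs with $|S|=|S'|$ and an ideal $I'\subseteq\n(S',E')$ of dimension $m$ with the following property. The algebra $\n(S',E')/I'$ is a quotient of $\n(S,E)$, but at least $2^m-1$ edges must be deleted from $\Gamma'$ to make it isomorphic to a subgraph of $\Gamma$.
\end{enumerate}
\end{theorem}

We do not close the gap between $\sqrt{\log\delta}$ and $\log\delta$. In characteristic zero we do not know whether a linear bound holds, although the two distances differ over every field (Remark~\ref{K4}).

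\begin{remark}
For $k=\mathbb R$, the ideals of $\n(S,E)$ correspond to the closed connected normal subgroups of the simply connected Lie group $N(S,E)$ with this Lie algebra. So the upper bounds of Theorem~\ref{main} hold whenever $N(S,E)$ and $N(S',E')$ become isomorphic modulo such subgroups of total dimension $\delta$.
\end{remark}

\section{Some Preliminaries}\label{prelim}

We write $\spn{A}$ for the linear span of $A$, and $\log$ for the natural logarithm. For subspaces $U,U'$ of a finite dimensional vector space put
\[
d(U,U')=\dim(U+U')-\dim(U\cap U').
\]
This is a metric. It is additive over direct sums, and it does not increase when a linear map is applied to both subspaces. If an endomorphism $D$ preserves $U'$, then $D(U\cap U')\subseteq U'$, and therefore
\begin{equation}\label{almost}
\dim(U+DU)-\dim U\le d(U,U').
\end{equation}
For diagonal endomorphisms there is a converse.

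\begin{lemma}\label{diagonal}
Let $Y$ be a basis of $V$ and let $U\subseteq V$ be a subspace. Suppose that $\dim(U+DU)-\dim U\le\rho$ for every endomorphism $D$ which is diagonal in $Y$. Then $d(U,\spn{B})\le\rho$ for some $B\subseteq Y$.
\end{lemma}

\begin{proof}
Write $U$ as the row space of a matrix with columns indexed by $Y$, and let $\rk$ denote the rank of a set of columns. By the matroid union theorem \cite[Chapter 42]{S}, there are disjoint independent sets of columns $J_1,J_2$ and a set $B\subseteq Y$ with $|J_1|+|J_2|=|B|+2\rk(Y\setminus B)$. If $D$ is the coordinate projection onto $\spn{J_2}$, then $\dim(U+DU)\ge|J_1|+|J_2|$. Since $\dim(U+\spn B)=|B|+\rk(Y\setminus B)$, we get
\[
d(U,\spn B)=|B|+2\rk(Y\setminus B)-\dim U\le\rho.\qedhere
\]
\end{proof}

Our main tool replaces a change of basis by a bijection.

\begin{proposition}\label{match}
Let $X$ and $Y$ be bases of $V$, let $A_s\subseteq X$ and $B_s\subseteq Y$ for $1\le s\le t$, and put $r=\sum_sd(\spn{A_s},\spn{B_s})$. There is a bijection $\pi:X\to Y$ such that
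\[
\Big|\bigcup_s\big(\pi(A_s)\sd B_s\big)\Big|\le2r
\qquad\text{and}\qquad
\sum_s|\pi(A_s)\sd B_s|\le C_0\,r\log(r+2),
\]
where $C_0$ is an absolute constant.
\end{proposition}

We deduce it from two lemmas on matroids. Consider a matroid of rank $n$ on a finite set $P$, together with subsets $P_1,\dots,P_t$ of $P$. We say that $s$ \emph{separates} $x$ and $y$ if $P_s$ contains exactly one of them. Let $h(x,y)$ be the number of such $s$, and say that $x$ and $y$ have the same \emph{type} if $h(x,y)=0$. For $G:P\to\mathbb R$ and $Z\subseteq P$ write $G(Z)=\sum_{x\in Z}G(x)$. Put $w=\sum_s1_{P_s}$, and for a basis $Z$ put
\[
\sigma_s(Z)=\rk P_s-|Z\cap P_s|\ge0,\qquad
\sigma(Z)=\sum_s\sigma_s(Z)=\sum_s\rk P_s-w(Z).
\]
The proof of the first lemma adapts Razborov's random function argument for submodular complexity measures \cite{R}. The functions $w_j$ are inserted because we have no control of the complements of the sets $P_s$.

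\begin{lemma}\label{types}
If $F:P\to\{0,1\}$ is constant on each type, then for all bases $X$ and $Y$,
\[
F(X)-F(Y)\le2(\sigma(X)+\sigma(Y)).
\]
\end{lemma}

\begin{proof}
For $G:P\to\mathbb Z_{\ge0}$ let $\Phi(G)$ be the maximum of $G(Z)$ over the bases $Z$. The function $\Phi$ is subadditive. The greedy algorithm gives $\Phi(G)=\sum_{i\ge1}\rk\{G\ge i\}$, so the submodularity of the rank implies
\begin{equation}\label{submod}
\Phi(\max(G,G'))+\Phi(\min(G,G'))\le\Phi(G)+\Phi(G').
\end{equation}
Let $w_j=\sum_{s\le j}1_{P_s}$. Let $R_j$ be uniformly distributed among the functions $P\to\{0,1\}$ which depend only on membership in $P_1,\dots,P_j$. We claim that
\begin{equation}\label{random}
\Ex\,\Phi(w_j+R_j)\le\frac n2+\sum_{s\le j}\rk P_s .
\end{equation}
This is clear for $j=0$. For $j\ge1$ take independent copies $R,R'$ of $R_{j-1}$, and put $G=w_{j-1}+R+2\cdot1_{P_j}$ and $G'=w_{j-1}+R'+1$. Then $G\ge G'$ on $P_j$ and $G\le G'$ elsewhere. Hence $\max(G,G')-1$ and $\min(G,G')$ are both distributed as $w_j+R_j$. By \eqref{submod},
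\[
2\,\Ex\,\Phi(w_j+R_j)+n\le2\,\Ex\,\Phi(w_{j-1}+R_{j-1})+2\rk P_j+n,
\]
and \eqref{random} follows by induction.

Now let $R=R_t$ and $R'=R+F \bmod 2$. These have the same distribution, and $\max(R,R')$ and $\min(R,R')$ have expectations $(1+F)/2$ and $(1-F)/2$. Apply \eqref{submod} to $w+R$ and $w+R'$, and bound its left side from below by evaluating the maximum on $X$ and the minimum on $Y$. Taking expectations gives
\[
w(X)+w(Y)+n+\tfrac12(F(X)-F(Y))\le n+2\sum_s\rk P_s,
\]
which is the assertion.
\end{proof}

Call a pair $\{x,y\}$ \emph{exchangeable} if it is the symmetric difference of two bases. To break ties we use a random function $\varepsilon$ on $P$ whose values are independent and uniform in $(0,\frac1{2|P|})$. For fixed $G,H:P\to\mathbb R$ the following holds almost surely.

\smallskip
\noindent$(*)$ \emph{The basis of maximal weight for $G+\varepsilon+uH$ is unique for all but finitely many $u\in\mathbb R$. At each exceptional $u$ there are exactly two such bases. As $u$ increases through this value, an element $x$ is replaced by an element $y$ with $H(y)>H(x)$.}
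\smallskip

\noindent This follows from the greedy algorithm, because almost surely each pair of elements has equal weights for at most one $u$, and different pairs give different $u$. Also, a value of $u$ fixed in advance is almost surely not exceptional.

In the second lemma we give the sets $P_s$ random weights, so that the optimal basis responds slowly to $F$. This use of a random perturbation is in the spirit of \cite{KV}, and the Cauchy-type tails are familiar from the estimation of $\ell_1$ distances \cite{I}.

\begin{lemma}\label{lipschitz}
Let $N\ge\max(|P|,t,2)$ and $L=\lceil32\log N\rceil$. Suppose that $F:P\to\mathbb R$ satisfies $|F(x)-F(y)|\le h(x,y)$ for all exchangeable pairs. Then for all bases $X$ and $Y$,
\[
F(X)-F(Y)\le34L\,(\sigma(X)+\sigma(Y)+1).
\]
\end{lemma}

\begin{proof}
Any two bases $Z,Z'$ are joined by at most $|P|$ exchanges, so $|F(Z)-F(Z')|\le t|P|\le N^2$. In particular we may assume $t\ge1$. Repeat each set $P_s$ exactly $4L$ times and multiply $F$ by $4L$. From now on $h$, $\sigma$ and $F$ refer to the new data. There are $T=4Lt$ sets, and the nonzero values of $h$ lie in $[4L,T]$. Put $R=\sigma(X)+\sigma(Y)+4L$. Then $|F(Z)-F(Z')|\le N^2R$ for all bases, and we must prove that $F(X)-F(Y)\le34LR$.

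Let $\xi_1,\dots,\xi_T$ be independent of each other and of $\varepsilon$. Each has density $\lambda^{-2}$ on $[2,T]$, and its remaining mass, which exceeds $1/2$, is at $0$. Note that $\Ex\,\xi_s=\log(2Lt)\le L$. Call $\xi$ \emph{good} if
\begin{equation}\label{good}
\sum_{s\text{ separates }x,y}\xi_s^2\ge\frac{h(x,y)^2}{8L}\qquad\text{for all }x,y\in P.
\end{equation}
If $h=h(x,y)>0$, the number of separating $s$ with $\xi_s\in[h/2L,h/L]$ is binomial with mean $L$. By Chernoff's bound it is at least $L/2$, except with probability at most $e^{-L/8}\le N^{-4}$. So $\xi$ is good with probability at least $1-N^{-2}$.

Let $Z_\tau$ be the basis of maximal weight for $\tau F+\sum_s(L+\xi_s)1_{P_s}+\varepsilon$. For every basis $Z$ we then have
\begin{equation}\label{optimal}
\sum_s(L+\xi_s)\sigma_s(Z_\tau)-\tau F(Z_\tau)\le\sum_s(L+\xi_s)\sigma_s(Z)-\tau F(Z)+\tfrac12 .
\end{equation}
By $(*)$, $F(Z_\tau)$ is nondecreasing in $\tau$. Put $\Delta=\Ex[F(Z_{1/8})-F(Z_{-1/8})]$. Adding the cases $(\tau,Z)=(\frac18,X)$ and $(-\frac18,Y)$ of \eqref{optimal} and taking expectations, we get
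\begin{equation}\label{first}
F(X)-F(Y)\le\Delta+16LR.
\end{equation}
Adding instead the cases $(\tau,Z_0)$ and $(0,X)$, we get
\begin{equation}\label{slack}
L\,\Ex\,\sigma(Z_\tau)\le2LR+\Delta/8\qquad\text{for }|\tau|\le\tfrac18 .
\end{equation}

It remains to estimate $\Delta$. Let $e=\{x,y\}$ range over the exchangeable pairs for which $F_e=|F(x)-F(y)|$ is positive. Say that $e$ is \emph{active} at $(\tau,\xi,\varepsilon)$ if there are exactly two bases of maximal weight and their symmetric difference is $e$. In that case $x$ and $y$ have equal weights. Let $\chi_e=1$ if $e$ is active for some $\tau\in(-\frac18,\frac18)$, and $\chi_e=0$ otherwise. By $(*)$, almost surely
\begin{equation}\label{jumps}
F(Z_{1/8})-F(Z_{-1/8})=\sum_eF_e\chi_e .
\end{equation}

Fix $s$, and condition on $\varepsilon$ and on all $\xi_{s'}$ with $s'\ne s$. Suppose that $s$ separates $e$. The points $(\tau,\xi_s)\in(-\frac18,\frac18)\times[2,T]$ at which $e$ is active lie on a line of slope $\pm F_e$. Let $J_e$ be the projection of this set of points to the $\tau$-axis. Its projection to the $\xi_s$-axis then has Lebesgue measure $F_e|J_e|$. By the choice of the density, the conditional expectation of $\xi_s^2\chi_e/F_e$ is therefore $|J_e|$.

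Now fix $\tau$ as well, and let $\xi_s$ increase from $0$ to $T$. By $(*)$, almost surely each exchange lowers $\sigma_s(Z_\tau)$ by one. So the number of $e$ separated by $s$ with $\tau\in J_e$ is at most the value of $\sigma_s(Z_\tau)$ at $\xi_s=0$. The expectation of this value is at most $2\,\Ex\,\sigma_s(Z_\tau)$, since $\xi_s=0$ with probability at least $1/2$. Integrating over $\tau$, using Fubini's theorem and summing over $s$, we obtain
\[
\Ex\sum_e\frac{\chi_e}{F_e}\sum_{s\text{ separates }e}\xi_s^2\ \le\ 2\int_{-1/8}^{1/8}\Ex\,\sigma(Z_\tau)\,d\tau .
\]
When $\xi$ is good, the inner sum is at least $F_e^2/8L$ by \eqref{good}. The other $\xi$ contribute at most $N^{-2}\cdot N^2R=R$ to $\Delta$. Hence \eqref{jumps} and \eqref{slack} give
\[
\Delta\le R+16L\int_{-1/8}^{1/8}\Ex\,\sigma(Z_\tau)\,d\tau\le R+8LR+\Delta/2 .
\]
Thus $\Delta\le18LR$, and \eqref{first} finishes the proof.
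\end{proof}

The bound in Lemma~\ref{lipschitz} depends on $|P|$ and $t$. We remove this dependence by passing to a smaller matroid.

\begin{proof}[Proof of Proposition~\ref{match}]
Let $P$ be the disjoint union of $X$ and $Y$, with the matroid of linear independence, and let $P_s=A_s\sqcup B_s$. Then $\sigma_s(X)+\sigma_s(Y)=d(\spn{A_s},\spn{B_s})$, and for every bijection $\pi$,
\[
\sum_s|\pi(A_s)\sd B_s|=\sum_{x\in X}h(x,\pi(x)).
\]
Let $M$ be the minimum of this sum. Call $x$ \emph{misplaced} if $h(x,\pi(x))>0$, and among the minimizers choose $\pi$ with the fewest misplaced elements.

If $x$ and $x'$ are misplaced, then $x$ and $\pi(x')$ have different types. Otherwise interchanging the images of $x$ and $x'$ would give fewer misplaced elements and, by the triangle inequality, no larger sum. Let $F$ be the indicator function of the types which contain a misplaced element of $X$. Then $F(X)-F(Y)$ is the number of misplaced elements, and it is at most $2r$ by Lemma~\ref{types}. This is the first inequality.

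For the second we may assume $r\ge1$. By Kantorovich--Rubinstein duality there is $F:P\to\mathbb R$ with $|F(x)-F(y)|\le h(x,y)$ for all $x,y$ and $F(X)-F(Y)\ge M$. Replacing $F$ by $\lfloor F+u\rfloor$ for a suitable $u\in[0,1)$, we may assume that $F$ is integer valued.

We first reduce $t$. Call $s$ \emph{exact} if $\sigma_s(X)=\sigma_s(Y)=0$, and keep only the bases $Z$ with $\sigma_s(Z)=0$ for all exact $s$. These are the bases of maximal weight for $\sum_{s\text{ exact}}1_{P_s}$. They are therefore the bases of a matroid, and they include $X$ and $Y$. In this matroid no $\sigma_s$ has increased, and no exact $s$ separates an exchangeable pair. So we can discard the exact indices without losing the hypothesis of Lemma~\ref{lipschitz}. After this, $t\le r$ and $\sigma(X)+\sigma(Y)\le r$.

Next we reduce $|P|$. For $\gamma\ge0$ let $X_\gamma$ and $Y_\gamma$ be the bases of maximal weight for $\gamma w+F+\varepsilon$ and $\gamma w-F+\varepsilon$. We fix $\varepsilon$ so that $(*)$ holds for these two families, with $\gamma=0$ not exceptional, and also for the families $\gamma w+\varepsilon+uF$ with $\gamma$ rational. Put
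\[
M_\gamma=F(X_\gamma)-F(Y_\gamma),\qquad r_\gamma=\sigma(X_\gamma)+\sigma(Y_\gamma).
\]
Comparing $X_\gamma$ with $X$ and $Y_\gamma$ with $Y$ gives
\[
M_\gamma-\gamma r_\gamma>M-\gamma r-1 .
\]
For large $\gamma$ both bases minimize $\sigma$, so $r_\gamma\le r$. By $(*)$ the jumps of $r_\gamma$ are at most $2t\le2r$. If $r_0\le r$, take $\gamma=0$. Otherwise take a rational, non-exceptional $\gamma$ with $r<r_\gamma\le3r$. In both cases $r_\gamma\le3r$ and, by integrality, $M_\gamma\ge M$.

As $u$ runs from $-1$ to $1$, the optimal basis for $\gamma w+\varepsilon+uF$ moves from $Y_\gamma$ to $X_\gamma$ by exchanges, each of which raises $F$ by at least $1$. Hence $|X_\gamma\sd Y_\gamma|\le2M_\gamma$. Contract $X_\gamma\cap Y_\gamma$ and delete the elements outside $X_\gamma\cup Y_\gamma$. This increases no $\sigma_s$ and creates no new exchangeable pair, so Lemma~\ref{lipschitz} yields
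\[
M_\gamma\le34\,\lceil32\log(2M_\gamma+r+2)\rceil\,(3r+1).
\]
Since $\log z\le\sqrt z$, this gives $M_\gamma=O(r^2)$. Substituting back, we find $M\le M_\gamma=O(r\log(r+2))$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The inequality $\delta\le\ed(\Gamma,\Gamma')$ was explained in the introduction. The rest of the argument has three steps. We first place $W$ and $W'$ in the same exterior square. We then approximate the neighbourhoods in the complement of $\Gamma$ by subsets of $S'$, which produces an auxiliary graph $(S',E'')$ close to $\Gamma'$. Finally we compare this graph with $\Gamma$ by means of Proposition~\ref{match}.

\medskip
\noindent\emph{Step 1.} Write $\n=\n(S,E)$ and $\n'=\n(S',E')$. Choose ideals with $\n/I\cong\n'/I'\cong\mathfrak q$ and $\dim I+\dim I'=\delta$. Let $I_0=I\cap[\n,\n]$ and $a=\dim I/I_0$. In $\n/I_0$ the ideal $I/I_0$ is central and meets the derived algebra trivially. Any linear complement containing the derived algebra is an ideal, so $\n/I_0\cong\mathfrak q\oplus k^a$. Likewise $\n'/I_0'\cong\mathfrak q\oplus k^{a'}$.

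Add $a'$ isolated vertices to $\Gamma$ and $a$ isolated vertices to $\Gamma'$. The new Lie algebras are isomorphic modulo $I_0$ and $I_0'$. Given a bijection between the new vertex sets, we can discard the added vertices and their partners. This removes at most $a+a'\le\delta$ old vertices, and all edges at these vertices are already mismatched by the bijection. So we may assume that $I$ and $I'$ lie in the derived algebras and that $\dim I+\dim I'\le\delta$, provided we prove the following statement.

\smallskip
\noindent\emph{There is a bijection $\pi:S\to S'$ such that $\pi(E)\sd E'$ has $O(\delta\log(\delta+2))$ elements, all of which meet one set of at most $487\delta$ vertices.}
\smallskip

Write $I=\widehat W/W$ and $I'=\widehat W'/W'$. The isomorphism $\n/I\to\n'/I'$ induces an isomorphism $V\to V'$ of the abelianizations. Its exterior square carries $\widehat W$ to $\widehat W'$, since these are the kernels of the brackets. Identify $V'$ with $V$ in this way. Then $S$ and $S'$ are two bases of $V$, and
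\[
d(W,W')\le\delta .
\]
We use only this inequality, which is preserved by extension of scalars. So we may assume that $k$ is infinite.

\medskip
\noindent\emph{Step 2.} For $\alpha\in S$ let $N(\alpha)$ be the set of $\beta\ne\alpha$ with $\alpha\beta\notin E$. Let $D$ be an endomorphism of $V$ which is diagonal in $S'$, and let $(D_{\gamma\beta})$ be its matrix in the basis $S$. Let $\rho_\alpha$ be the rank of the submatrix with rows $S\setminus(N(\alpha)\cup\{\alpha\})$ and columns $N(\alpha)$. Since $k$ is infinite, we can choose $D$ so that all the $\rho_\alpha$ are maximal at once. We claim that
\begin{equation}\label{ranks}
\sum_{\alpha\in S}\rho_\alpha\le27\delta .
\end{equation}

Let $D$ act on $\bigwedge^2V$ by $u\wedge v\mapsto Du\wedge v+u\wedge Dv$. This action preserves $W'$, so by \eqref{almost} the induced map $W\to(\bigwedge^2V)/W$ has rank at most $\delta$. Assign each vertex independently and uniformly to one of three sets $S_0,S_1,S_2$. In the matrix of the induced map, keep the rows $\gamma\wedge\alpha$ with $\alpha\in S_0$, $\gamma\in S_1\setminus N(\alpha)$, and the columns $\beta\wedge\alpha'$ with $\alpha'\in S_0$, $\beta\in S_2\cap N(\alpha')$. The corresponding entry is $D_{\gamma\beta}$ if $\alpha=\alpha'$ and $0$ otherwise. So we obtain a block diagonal matrix of rank at most $\delta$, with one block for each $\alpha\in S_0$.

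Fix $\alpha$, and fix $\rho_\alpha$ independent rows of the submatrix defining $\rho_\alpha$. On average a third of them lie in $S_1$. Choose columns which form an invertible matrix with the rows that do. On average a third of these columns lie in $S_2$. Finally, $\alpha\in S_0$ with probability $1/3$. These three selections concern disjoint sets of vertices. Hence $\alpha$ contributes at least $\rho_\alpha/27$ to the expected rank, and \eqref{ranks} follows.

Let $U=\spn{N(\alpha)}$. If $\rho_\alpha\ge1$, then $\dim(U+DU)-\dim U\le\rho_\alpha+1\le2\rho_\alpha$ for every $D$ diagonal in $S'$. In this case put $A_\alpha=N(\alpha)$ and take $B_\alpha\subseteq S'$ from Lemma~\ref{diagonal}. If $\rho_\alpha=0$, then the sum of all the spaces $DU$ is spanned by a subset $B_\alpha$ of $S'$, and it lies between $U$ and $U+k\alpha$. It therefore equals $\spn{A_\alpha}$, where $A_\alpha$ is either $N(\alpha)$ or $N(\alpha)\cup\{\alpha\}$. Altogether,
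\begin{equation}\label{family1}
\sum_{\alpha\in S}d(\spn{A_\alpha},\spn{B_\alpha})\le54\delta .
\end{equation}

For $y\in S'$ put $A'_y=\{\alpha\in S\mid y\in B_\alpha\}$, and consider the subspaces
\[
T_0=\bigoplus_{\alpha\in S}\spn{A_\alpha}\otimes\alpha,\qquad
T_1=\bigoplus_{\alpha\in S}\spn{B_\alpha}\otimes\alpha=\bigoplus_{y\in S'}y\otimes\spn{A'_y}
\]
of $V\otimes V$. By \eqref{family1}, $d(T_0,T_1)\le54\delta$. The relation $\beta\in A_\alpha$ is symmetric, so $T_0$ is invariant under the flip of the two factors. Hence $T_1$ is within distance $108\delta$ of its flip $\bigoplus_\alpha\alpha\otimes\spn{B_\alpha}$. The latter space is preserved by $1\otimes D$ for every $D$ diagonal in $S'$, so \eqref{almost} gives
\[
\sum_{y\in S'}\Big(\dim\big(\spn{A'_y}+D\spn{A'_y}\big)-|A'_y|\Big)\le108\delta .
\]
Again a single $D$ maximizes all the terms. By Lemma~\ref{diagonal} there are sets $B'_y\subseteq S'$ with
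\begin{equation}\label{family2}
\sum_{y\in S'}d(\spn{A'_y},\spn{B'_y})\le108\delta .
\end{equation}
Thus $T_2=\bigoplus_yy\otimes\spn{B'_y}$ satisfies $d(T_0,T_2)\le162\delta$.

Let $(S',E'')$ be the graph whose non-edges are the pairs $yy'$ with $y'\in B'_y$ and $y'\ne y$. Let $W''\subseteq\bigwedge^2V$ be the span of these non-edges. The natural map $V\otimes V\to\bigwedge^2V$ sends $T_0$ onto $W$ and $T_2$ onto $W''$. Therefore
\begin{equation}\label{aux}
|E'\sd E''|=d(W',W'')\le d(W',W)+d(T_0,T_2)\le163\delta .
\end{equation}

\medskip
\noindent\emph{Step 3.} Apply Proposition~\ref{match} to the bases $S,S'$ and to all the pairs $(A_\alpha,B_\alpha)$ and $(A'_y,B'_y)$ together. By \eqref{family1} and \eqref{family2} we have $r\le162\delta$. Let $\pi:S\to S'$ be the resulting bijection. Let $J\subseteq S'$ be the union of all the sets $\pi(A_\alpha)\sd B_\alpha$ and $\pi(A'_y)\sd B'_y$, so that $|J|\le324\delta$. Define subsets of $S'\times S'$ by
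\[
R_0=\{(\pi\beta,\pi\alpha)\mid\beta\in A_\alpha\},\quad
R_1=\{(y,\pi\alpha)\mid y\in B_\alpha\},\quad
R_2=\{(y,y')\mid y'\in B'_y\}.
\]
Then
\[
|R_0\sd R_1|=\sum_\alpha|\pi(A_\alpha)\sd B_\alpha|,\qquad
|R_1\sd R_2|=\sum_y|\pi(A'_y)\sd B'_y|,
\]
and every pair in either symmetric difference has a coordinate in $J$.

The non-edges of $(S',\pi(E))$ and of $(S',E'')$ are obtained from $R_0$ and $R_2$ respectively by omitting the diagonal and forgetting the order. Hence $\pi(E)\sd E''$ has at most $C_0r\log(r+2)$ elements, and each of them meets $J$. Add to $J$ one endpoint of each element of $E'\sd E''$. In view of \eqref{aux}, this gives the statement required in Step 1, and Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{sharp}}

Every instance of Proposition~\ref{match} can be encoded in a pair of graphs.

\begin{lemma}\label{encode}
Let $X,Y,A_s,B_s$ and $r$ be as in Proposition~\ref{match}, with $n=|X|\ge1$ and $t\ge1$. There are graphs $\Gamma=(S,E)$ and $\Gamma'=(S',E')$ with $|S|=|S'|$, and ideals with $\n(S,E)/I\cong\n(S',E')/I'$, such that
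\[
\dim I+\dim I'=r,\qquad \dim I'=\sum_s\dim\frac{\spn{A_s}+\spn{B_s}}{\spn{B_s}},
\]
and, with all minima taken over bijections,
\[
\min_{\pi:S\to S'}|E'\setminus\pi(E)|=\min_{\pi:X\to Y}\sum_s|\pi(A_s)\setminus B_s|,\qquad
\ed(\Gamma,\Gamma')=\min_{\pi:X\to Y}\sum_s|\pi(A_s)\sd B_s| .
\]
\end{lemma}

\begin{proof}
Take new vertices $c_1,\dots,c_t$ and disjoint sets $K_1,\dots,K_t$ of further new vertices, with $|K_s|=3nts$. Adjoin all of them to $X$ to form $S$, and to $Y$ to form $S'$. Then $S$ and $S'$ are bases of one vector space. The non-edges of $\Gamma$ are the pairs $c_sv$ with $v\in A_s\cup K_s$, and those of $\Gamma'$ are the pairs $c_sv$ with $v\in B_s\cup K_s$. Thus $W=\bigoplus_sc_s\wedge\spn{A_s\cup K_s}$, and similarly for $W'$. The ideals $I=(W+W')/W$ and $I'=(W+W')/W'$ have the stated properties.

Call $|E'\setminus\pi(E)|$ the cost of $\pi:S\to S'$. It is the number of non-edges which $\pi$ sends to edges. If $\pi$ fixes the new vertices, its cost is $\sum_s|\pi(A_s)\setminus B_s|\le nt$. Now let $\pi$ have minimal cost. Then $\pi(c_s)$ lies in at least $3nts-nt$ non-edges of $\Gamma'$. But $c_{s'}$ lies in at most $3nts'+n$ non-edges, and every other vertex lies in at most $t$. Hence $\pi(c_s)\in\{c_s,\dots,c_t\}$ for all $s$, so $\pi$ fixes every $c_s$.

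For any other vertex $v$ of either graph, let $\theta(v)$ be the set of $s$ for which $c_sv$ is a non-edge. The cost of $\pi$ is $\sum_v|\theta(v)\setminus\theta(\pi v)|$. If some $v\in K_s$ is not fixed, modify $\pi$ by sending $v$ to $v$ and $\pi^{-1}v$ to $\pi v$. The cost does not increase, since $|a\setminus c|\le|a\setminus b|+|b\setminus c|$ for all sets $a,b,c$. So some optimal $\pi$ fixes all new vertices, which proves the first formula. The second follows because $|\pi(E)\sd E'|=2|E'\setminus\pi(E)|+|E|-|E'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
As in Smolensky's method \cite{Sm}, we use the fact that polynomials of degree up to about half the maximum form a space which is nearly invariant under multiplication by polynomials of low degree. Implied constants depend only on $p$.

Let $Q=\mathbb F_p^m$ with $m$ large. The monomials with all exponents less than $p$ form a basis of the functions $Q\to k$. By the local central limit theorem, $O(p^m/\sqrt m)$ of them have any given degree. Let $U_j$ be the span of those of degree at most $j$, and take $j$ maximal with $n=\dim U_j\le p^m/2$. Then $n\ge p^m/3$.

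Regard the points of $Q$ as vectors in the dual space of $U_j$, by evaluation. They span this space, so some $X\subseteq Q$ is a basis. As $U_j$ is invariant under translations, every translate of $X$ is a basis. By averaging, some translate $Y$ has $|X\cap Y|\le n^2/p^m\le n/2$.

For each of the $t=p^{m+1}$ pairs $s=(a,c)\in Q\times\mathbb F_p$, put
\[
H_s=\{x\in Q\mid a\cdot x=c\},\qquad A_s=X\cap H_s,\qquad B_s=Y\cap H_s .
\]
The indicator function of $H_s$ is $f=1-(a\cdot x-c)^{p-1}$. The spaces $fU_j$ and $(1-f)U_j$ have dimensions $\rk H_s$ and $\rk(Q\setminus H_s)$, and their sum is direct and lies in $U_{j+p-1}$. Both $A_s$ and $B_s$ have at least $n-\rk(Q\setminus H_s)$ elements. Therefore
\[
d(\spn{A_s},\spn{B_s})\le2\big(\rk H_s+\rk(Q\setminus H_s)-n\big)\le2(\dim U_{j+p-1}-n)=O(p^m/\sqrt m).
\]
So the graphs given by Lemma~\ref{encode} have $\delta=O(p^{2m}/\sqrt m)$.

On the other hand, two distinct points of $Q$ are separated by a fraction $2(p-1)/p^2\ge1/p$ of the sets $H_s$. Every bijection $X\to Y$ moves at least $n/2$ points of $Q$. Hence
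\[
\ed(\Gamma,\Gamma')\ge\frac n2\cdot\frac tp\ge\frac{p^{2m}}6 .
\]
By Theorem~\ref{main}, $\delta\to\infty$ with $m$. Since $\delta\sqrt{\log\delta}=O(p^{2m})$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Let $a$ and $b$ range over the nonempty subsets of $\{1,\dots,m\}$. Take a vector space with basis $Y=\{y_b\}$ and put $x_a=\sum_{b\cap a\ne\emptyset}y_b$. By inclusion and exclusion, the coefficient of $y_b$ in $x_a$ is $\sum_{\emptyset\ne c\subseteq a\cap b}(-1)^{|c|+1}$. This factors the matrix of coefficients into two triangular matrices with diagonal entries $\pm1$. So $X=\{x_a\}$ is a basis over every field.

Apply Lemma~\ref{encode} to the pairs
\[
\big(\{x_a\mid i\in a\},\ \{y_b\mid i\notin b\}\big)\ \text{ for }1\le i\le m,
\qquad
\big(\{x_a\},\ \{y_b\mid b\cap a\ne\emptyset\}\big)\ \text{ for all }a .
\]
If $i\in a$, then $x_a\equiv\sum_{b\ni i}y_b$ modulo the span of the $y_b$ with $i\notin b$. So each pair of the first kind contributes $1$ to $\dim I'$. The pairs of the second kind contribute $0$, and thus $\dim I'=m$.

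Suppose that a bijection $\pi:X\to Y$ sends $x_a$ to $y_b$. If $a\cap b\ne\emptyset$, then $y_b\in\pi(A_s)\setminus B_s$ for a pair of the first kind. If $a\cap b=\emptyset$, the same holds for a pair of the second kind. Hence $\sum_s|\pi(A_s)\setminus B_s|\ge2^m-1$. By Lemma~\ref{encode}, every bijection $\pi:S\to S'$ leaves at least $2^m-1$ edges of $\Gamma'$ outside $\pi(E)$.
\end{proof}

\begin{remark}\label{K4}
The inequality $\delta\le\ed(\Gamma,\Gamma')$ can be strict over every field. In the space of vectors of $k^4$ with coordinate sum zero, take the bases
\[
X=\{e_1-e_2,\ e_2-e_3,\ e_3-e_4\},\qquad Y=\{e_1-e_3,\ e_1-e_4,\ e_2-e_4\}.
\]
These are the two spanning paths which show that the matroid of $K_4$ is not base orderable. For $1\le s\le4$ let $A_s$ and $B_s$ consist of the vectors not involving $e_s$. Then $r=4$, while any two of the six vectors are separated by at least two indices. Lemma~\ref{encode} gives graphs with $\delta\le4$ and $\ed(\Gamma,\Gamma')\ge6$.
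\end{remark}

\end{document}
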